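\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\f{{\mathfrak f}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$SL(2)$-threefolds in arbitrary characteristic]{Cox rings and flips of affine $SL(2)$-threefolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

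\begin{abstract}
Batyrev and Haddad proved that in characteristic zero the Cox ring of a normal affine threefold with a dense, non-closed $SL(2)$-orbit is a hypersurface. We classify these threefolds in every characteristic and prove the hypersurface theorem for all reduced stabilizers, including the wild ones. For non-reduced stabilizers the theorem fails in every positive characteristic, and we determine all the stabilizers for which it holds at every height. Up to Frobenius they form two general families, one family in characteristic $2$ and a single group in characteristic $3$. We give the equations and construct the equivariant flips.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $\ell\geq 0$. A flip over a normal threefold $E$ is a pair of small projective birational morphisms
\[ E^-\longrightarrow E\longleftarrow E^+ \]
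from $\Q$-factorial varieties, with $-K_{E^-}$ and $K_{E^+}$ relatively ample. One can write down a flip explicitly when $E$ is presented as a quotient of a fourfold by a diagonalizable group. The canonical presentation of this kind comes from the Cox ring.

Put $G=SL(2)$. By an {\em affine $SL(2)$-threefold} we mean a normal affine $3$-dimensional $G$-variety having a dense orbit and more than one orbit. For $\ell=0$, Popov \cite{P73} classified these varieties by a height $h=p/q\in(0,1]$ and the order $m$ of the generic stabilizer, which is cyclic. Batyrev and Haddad \cite{BH08} showed that the Cox ring is given by the single equation
\[ X_1X_4-X_2X_3=Y^{(q-p)/\gcd(q-p,m)}, \]
and obtained the equivariant flips from it. Other approaches to the classification are in \cite{LV83,AL12,FH20}. V\'ezier \cite{V20} extended the computation of the Cox ring to non-affine threefolds with cyclic stabilizer. All these papers assume $\ell=0$.

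Our aim is to remove this assumption. For $\ell>0$ the stabilizer may be wild or non-reduced. Moreover, $E$ need not have a $\G_m$-action commuting with $G$, so it cannot in general be treated as a spherical variety, as it is in \cite{BH08}.
\medskip

In Section 1 we show that the affine $SL(2)$-threefolds are the varieties $E_{h,F}$, where $h\in\Q\cap(0,1]$ and $F\subset G$ is a finite subgroup scheme whose $K$-points lie in a fixed Borel subgroup $B$.
\medskip

In Section 2 we compute the Cox ring for four types of stabilizers. The first type contains all reduced ones and gives the following result.

\begin{theorem*}
In any characteristic, the Cox ring of an affine $SL(2)$-threefold $E$ with reduced generic stabilizer is factorial, with five generators and one relation
\[ X_1^PX_4-X_2^PX_3=Y^{P(q-p)/k}\sum_j\varphi_j\,Y^{2p(P-j)/k}(X_1X_2)^{P-j}. \]
Here $\sum_j\varphi_jz^j$ is the monic additive polynomial of degree $P$ defining the unipotent part of the stabilizer, $Pm$ is the order of the stabilizer, and $k=\gcd(P(q-p),pm)$. In particular, $E$ is a categorical quotient of a $4$-dimensional affine hypersurface.
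\end{theorem*}

For $\ell=0$ we have $P=1$, and this is the theorem of \cite{BH08}.
\medskip

In Section 3 we prove that the list of four types is complete. Up to Frobenius, $\Cox(E_{h,F})$ is a hypersurface for all $h$ if and only if $F$ is on the list. For any other $F$, a presentation of the shape found in \cite{BH08} exists for no $h<1$.
\medskip

In Section 4 we construct the flips. We also show that non-reduced stabilizers produce flops, as well as threefolds which are not Cohen--Macaulay.
\medskip

Several ingredients are known. Lemma \ref{val} is due to Luna and Vust \cite{LV83} for $\ell=0$. The subgroup schemes of semisimple groups of rank one were classified by Knop \cite{K95}; see also \cite{H14} for the binary dihedral ones and \cite{GT24} for characteristic $2$. We derive directly what we need, since the position of $F$ relative to $B$ matters. The invariants used for type I are the norms familiar from modular vector invariants \cite{R90,BK11}. Their relation has the form of the equations of $\G_a$-bundles over the punctured plane \cite{DF11}.

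\section{Affine $SL(2)$-threefolds in arbitrary characteristic}

Let $v=(v_1,v_2)^T$ and $w=(w_1,w_2)^T$ be the columns of a matrix in $G$, so that $v_1w_2-v_2w_1=1$. The group $G$ acts on the left. Stabilizers act on the right:
\[ \begin{pmatrix}a&b\\c&d\end{pmatrix}:\quad v\mapsto av+cw,\qquad w\mapsto bv+dw. \]
We write $B=\{c=0\}$, $B^-=\{b=0\}$, $T=B\cap B^-$, and $U,U^-$ for the unipotent radicals. The group scheme $\mu_m$ is embedded in $T$, and $G_1$ is the Frobenius kernel (trivial if $\ell=0$). A finite subgroup scheme $F\subset G$ is called {\em admissible} if $F(K)\subset B$.

For integers $\alpha,\beta$ with $\alpha+\beta\leq0$, let $H_{\alpha,\beta}\subset K[G][t^{\pm1}]$ be generated by
\[ t,\qquad x_i=t^{-\alpha}v_i,\qquad y_i=t^{-\beta}w_i. \]
Its defining equation is $x_1y_2-x_2y_1=t^{-\alpha-\beta}$. The element $t$ is prime and $H_{\alpha,\beta}[1/t]=K[G][t^{\pm1}]$, so this ring is factorial. The $t$-adic valuation restricts to a $G$-invariant valuation $\nu_{\alpha,\beta}$ of $K(G)$, and
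\[ H_{\alpha,\beta}=\bigoplus_{n\in\Z}\{f\in K[G]:\nu_{\alpha,\beta}(f)\geq-n\}\,t^n. \]
We call $n$ the {\em $\Z$-degree}.

\begin{lemma}\label{val}
Let $\nu$ be a $G(K)$-invariant $\Z$-valued valuation of $K(G)/K$. After a right translation, there are $\alpha\geq\beta$ such that $\nu(v_i)=\alpha$ and $\nu(w_i+zv_i)=\beta$ for all $z\in K$. These conditions imply $\alpha+\beta\leq0$ and $\nu=\nu_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
By invariance, $\nu(\xi_1v_i+\xi_2w_i)$ does not depend on $i$. It defines a filtration of the space $K^2$ of vectors $\xi$, which gives the first statement. The determinant equation gives $\alpha+\beta\leq0$.

Extend $\nu$ by $\nu(\sum f_nt^n)=\min(\nu(f_n)+n)$. Its centre on $H_{\alpha,\beta}$ is a $G$-stable prime $\mathfrak p\ni t$. It suffices to show $\mathfrak p=(t)$. If $\alpha+\beta=0$, then $G$ is transitive on $\{t=0\}$ and we are done. Otherwise $\{t=0\}$ is the cone of singular matrices. Its proper closed irreducible $G$-stable subsets are the origin and the planes $\{\xi_1x+\xi_2y=0\}$. But $\nu(\xi_1x_1+\xi_2y_1)=0$ for all $\xi\neq0$.
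\end{proof}

For $\alpha>\beta$ it follows that the right translations preserving $\nu_{\alpha,\beta}$ are exactly those by $B$. For $h=p/q\in(0,1]$ in lowest terms, put
\[ H=H_{p,-q},\quad \nu=\nu_h=\nu_{p,-q},\quad E_h=\Spec H_0,\quad E_{h,F}=\Spec(H_0\cap K[G]^F). \]
Here $H_0$ is the part of $\Z$-degree $0$. It has fraction field $K(G)$, and it is spanned by the monomials of bidegree $(i,j)$ in $(v,w)$ with $j\leq hi$.

\begin{theorem}\label{class}
The affine $SL(2)$-threefolds are the varieties $E_{h,F}$ with $F$ admissible. The threefold determines $h$, and it determines $F$ up to conjugation by $B$. The open orbit is $G/F$. Its complement is a prime divisor $D$ whose valuation is proportional to $\nu_h$. If $h<1$, then $D$ consists of a $2$-dimensional orbit and a fixed point $O$; if $h=1$, it is a single orbit.
\end{theorem}

\begin{proof}
Let $F$ be admissible. The finite group $F(K)$ acts on the graded ring $H$. The infinitesimal group $F^\circ$ acts trivially on $|F^\circ|$-th powers. Hence
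\begin{equation}\label{fin}
\text{the $|F|$-th power of an $F(K)$-invariant function is $F$-invariant.}
\end{equation}
So $H_0$ is finite over $H_0\cap K(G)^F$. The latter ring is therefore finitely generated and normal, with fraction field $K(G)^F$. The equivariant birational map $G/F\to E_{h,F}$ is an open embedding. Its complement is non-empty because $H_0\neq K[G]$, and it has pure codimension $1$ because $G/F$ is affine. Inside $K[G/F]$, the ring $K[E_{h,F}]$ is defined by the single condition $\nu_h\geq0$. Thus the complement is irreducible, with valuation proportional to $\nu_h$.

The group $G\times\G_m$ is transitive on the subsets $\{t\neq0\}$ and $\{t=0,\ x\neq0,\ y\neq0\}$ of $\Spec H$. The rest is empty for $h=1$, and for $h<1$ it is the null cone $\{x=0\}\cup\{y=0\}$. This describes the orbits in $E_h$, and hence in its finite image $E_{h,F}$.

Conversely, let $E$ be an affine $SL(2)$-threefold with open orbit $G/F$. The boundary is again a union of divisors. Let $\mathcal V$ be the finite set of normalized extensions of their valuations to $K(G)$. The group $G(K)$ is generated by divisible subgroups, so it acts trivially on $\mathcal V$. The integral closure of $K[E]$ in $K(G)$ is
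\[ A=\{f\in K[G]:\nu'(f)\geq0\text{ for all }\nu'\in\mathcal V\}. \]
Every left $U$-invariant rational function is a quotient of $U$-invariants of $A$, since its ideal of denominators contains a nonzero $U$-invariant. Thus $A\cap K[v_2,w_2]$ contains two algebraically independent binary forms.

By \ref{val}, each $\nu'\in\mathcal V$ has value $\alpha$ on one distinguished linear form in $v_2,w_2$, and value $\beta$ on all the non-proportional ones. Here $\beta<0$, because $\nu'$ is nontrivial. If a form of degree $n$ in $A$ contains the distinguished factor $i$ times, then $\alpha i+\beta(n-i)\geq0$. If $\alpha\leq0$, all forms in $A$ are multiples of powers of that factor, which is impossible. So $\alpha>0$, and $i\geq n/2$. If two elements of $\mathcal V$ had different distinguished factors, all forms in $A$ would be multiples of powers of their product. This is impossible too.

After changing the base point, all elements of $\mathcal V$ are thus of the form $\nu_h$. Since right translations by $F(K)$ preserve $\mathcal V$, we get $F(K)\subset B$. The algebra $K[E_h]$ increases with $h$, so $A=K[E_h]$ for the smallest $h$ which occurs. Hence $K[E]=A\cap K[G]^F=K[E_{h,F}]$. Finally, $\nu_h$ is recovered as the boundary valuation of $\Spec A$, and this gives the uniqueness.
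\end{proof}

\begin{remark}\label{frob}
If $\ell>0$ and $G_1\subset F$, then $G_1$ acts trivially on $E$, and the action factors through $G/G_1\cong G$. Repeating this, we reduce to $G_1\not\subset F$ without changing the variety.
\end{remark}

\section{The Cox ring as a hypersurface}

Let $E=E_{h,F}$, and let $\widehat F$ be the character group of $F$. Denote by $K[G]_\chi$ and $K(G)_\chi$ the regular and the rational semi-invariants of weight $\chi\in\widehat F$. They are the regular and the rational sections of a line bundle $L_\chi$ on $G/F$. Define $k>0$ by $\nu(K(E)^*)=k\Z$.

A {\em homogeneous fraction} of degree $(n,\chi)$ is an element $ft^n$ with $0\neq f\in K(G)_\chi$ and $k\mid\nu(f)+n$. The last condition depends only on $(n,\chi)$, and it defines a subgroup $\Lambda\subset\Z\times\widehat F$. We use the definition of the Cox ring in \cite[Section 2]{BH08}, which makes sense over any algebraically closed field.

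\begin{proposition}\label{rees}
One has $\Cl(E)\cong\Lambda$ and
\[ \Cox(E)\cong R:=\bigoplus_{(n,\chi)\in\Lambda}\{f\in K[G]_\chi:\nu(f)\geq-n\}\,t^n\subset H. \]
The equation of $D$ is $Y=t^k$, and $H$ is a finite $R$-module.
\end{proposition}

\begin{proof}
Attach to a homogeneous fraction the Weil divisor
\[ \dv(ft^n)=\dv_{G/F}(f)+\frac{\nu(f)+n}{k}D. \]
This is a homomorphism extending the usual one on $K(E)^*$. Its kernel is $K^*$, since the units of $K[G]$ are constant. As $K[G]$ is factorial, every line bundle on a normal $G$-variety is linearizable \cite[Section 5.2]{B18}. So every line bundle on $G/F$ is some $L_\chi$, and $\dv$ is surjective. Hence $\Cl(E)\cong\Lambda$.

A homogeneous fraction lies in $R$ exactly when its divisor is effective. Thus multiplication by a fraction $s$ identifies $\Gamma(E,\mathcal O(\dv s))$ with $R_{\deg s}$. Apply this to the Laurent monomials in finitely many fractions whose degrees generate $\Lambda$. The identifications are multiplicative and give $\Cox(E)\cong R$. Finiteness follows from (\ref{fin}).
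\end{proof}

Below, $P$ and $Q$ are powers of $\ell$, and $\varphi(z)=\sum_j\varphi_jz^j$ is a monic additive polynomial of degree $P$. So $j$ runs over powers of $\ell$. For $\ell=0$ this means $P=1$ and $\varphi(z)=z$. For odd $\ell$ put
\[ M_Q=\left\{\begin{pmatrix}a&b\\b&a\end{pmatrix}\in G:(a+b)^Q=1\right\},\qquad BD_Q=M_Q\rtimes\mu_4. \]
The group $M_Q\cong\mu_Q$ acts on $v\pm w$ with weights $\pm1$, and a generator of $\mu_4$ acts on $M_Q$ by inversion.

\begin{definition}\label{types}
We distinguish four types of admissible groups $F=F_0\rtimes\mu_m$.
\begin{itemize}
\item[(I)] $F_0=\{\varphi(b)=0\}\subset U$, and $m\mid2(P-j)$ whenever $\varphi_j\neq0$.
\item[(II)] $F_0=\{c^P=0\}\subset U^-$ with $P>1$, and $m$ is arbitrary.
\item[(III)] $\ell=2$, $F_0=\{a^2=1,\ c^2=0,\ \varphi(b^2)=\lambda ac\}$ with $\lambda\in K^*$, and $m\mid2j+1$ whenever $\varphi_j\neq0$.
\item[(IV)] $\ell=3$ and $F=BD_3$. Here $F_0=M_3$, $P=3$ and $m=4$.
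\end{itemize}
Set $(\sigma,\tau)=(p,-q)$ for type I, $(2p,-2q)$ for type III, and $(-q,p)$ for types II and IV.
\end{definition}

To understand type III, note that for $\ell=2$ the group scheme $\mathcal N=\{a^2=1,\ c^2=0\}$ acts by
\begin{equation}\label{two}
v_i^2\mapsto v_i^2,\qquad w_i^2\mapsto w_i^2+b^2v_i^2,\qquad v_1v_2\mapsto v_1v_2+ac.
\end{equation}
So $(b^2,ac):\mathcal N\to\G_a\times\alpha_2$ is a homomorphism, and $F_0$ is a subgroup of order $8P$.

\begin{theorem}\label{cox}
Let $F$ be of type I, II, III or IV. Then $k=\gcd(P(\sigma+\tau),m\sigma)$. With $e=-P(\sigma+\tau)/k$, one has
\[ \Cox(E_{h,F})\cong K[Y,X_1,X_2,X_3,X_4]/(X_1^PX_4-X_2^PX_3-Y^e\Phi), \]
where
\[ \Phi=\begin{cases}\sum_j\varphi_jY^{2\sigma(P-j)/k}(X_1X_2)^{P-j}&\text{for types I and III,}\\ 1&\text{for type II,}\\ 1-Y^{12p/k}(X_3X_4)^2&\text{for type IV.}\end{cases} \]
The class group is generated by $[D]=\deg Y$ and $[S]=\deg X_1=\deg X_2$, with the single relation $(m\sigma/k)[D]+m[S]=0$. Moreover $\deg X_3=\deg X_4=e[D]-P[S]$. For types I--III the ring is factorial.
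\end{theorem}

\begin{proof}
{\sc Step 1}: the open orbit. Define functions on $G$ as follows:
\[ \begin{array}{lll}
{\rm (I)}&V_i=v_i,&N_i=v_i^P\varphi(w_i/v_i);\\[2pt]
{\rm (II)}&V_i=w_i,&N_i=-v_i^P;\\[2pt]
{\rm (III)}&V_i=v_i^2,&N_i=v_i^{2P}\bigl(\varphi(w_i^2/v_i^2)+\lambda v_1v_2\bigr);\\[2pt]
{\rm (IV)}&V_1=w_1-v_1^2v_2,\ \ V_2=w_2+v_1v_2^2,\quad&N_i=-v_i^3.
\end{array} \]
They are $F_0$-invariant. For III this follows from (\ref{two}). For IV they are, up to sign, the sums $u_1^ju_2^{3-j}+\bar u_1^j\bar u_2^{3-j}$, where $u=v+w$ and $\bar u=v-w$. By the conditions on $m$, the $V_i$ have a $\mu_m$-weight $\varepsilon$ which generates $\Z/m$, and the $N_i$ have weight $-P\varepsilon$. Also $\nu(V_i)=\sigma$ and $\nu(N_i)=P\tau$. The identity $w_2/v_2-w_1/v_1=1/(v_1v_2)$ gives
\begin{equation}\label{rel}
V_1^PN_2-V_2^PN_1=\begin{cases}\sum_j\varphi_j(V_1V_2)^{P-j}&\text{(I, III)},\\ 1&\text{(II)},\\ 1-(N_1N_2)^2&\text{(IV)}.\end{cases}
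\end{equation}
Every monomial in (\ref{rel}) is $F$-invariant. The relation is irreducible: for I--III it is linear in $N_2$ with coprime coefficients, and for IV its reciprocal as a polynomial in $V_1$ is Eisenstein at $N_2$. Since $K[G]$ is finite over $A=K[V_1,V_2,N_1,N_2]$, it is the only relation of $A$.

We claim that $A=K[G]^{F_0}$. For I--III, the $V_i$ generate the unit ideal of $A$, and $A[1/V_1]=K[V_1^{\pm1},V_2,N_1]$ is normal. The ring $K[G][1/V_1]$ is $K[v_1^{\pm1},v_2,w_1]$ or $K[w_1^{\pm1},w_2,v_1]$. It is free over $A[1/V_1]$ of rank $P$, $P$ or $8P$ respectively, that is, of rank $|F_0|$. So the claim holds after inverting $V_1$, and likewise after inverting $V_2$.

For IV, write (\ref{rel}) as $g=1$ with $g=V_1^3N_2-V_2^3N_1+(N_1N_2)^2$. Since $\sum N_i\,\partial g/\partial N_i=g$, the ring $A$ is smooth. It contains the cubes of all elements of $K[G]$. Moreover $dV_1\wedge dV_2\neq0$, since its component of lowest right $T$-weight is $dw_1\wedge dw_2$. Hence $K(G)$ has degree at most $27/9=3$ over the fraction field of $A$, and the claim follows.

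Every character of $F$ is trivial on $F_0$. This is clear for I, II and IV. For III, the element $V_1$ is prime in $A$ and $A[1/V_1]$ is factorial. So every line bundle on $G/F_0$ is trivial, which forces $\widehat F_0=0$. Thus $\widehat F=\Z/m$ and $A=\bigoplus_\chi K[G]_\chi$.

{\sc Step 2}: the boundary. Put
\[ X_i=t^{-\sigma}V_i,\qquad X_{2+i}=t^{-P\tau}N_i\qquad(i=1,2). \]
These are homogeneous elements of $R$. Equation (\ref{rel}) becomes the equation in the theorem. Its exponents are integers, since the monomials in (\ref{rel}) lie in $K(E)$.

Let $H'=K[t,X_1,\dots,X_4]\subset H$. Our equation is not divisible by $t$, and it defines $H'[1/t]=A[t^{\pm1}]$. Hence it defines $H'$. Therefore
\[ H'/tH'=K[X_1,\dots,X_4]/(X_1^PX_4-X_2^PX_3-\delta), \]
with $\delta=0$ for $h<1$ and $\delta=1$ for $h=1$. This is a domain of dimension $3$. The images of the $X_j$ in $H/tH$ are, up to sign and order, powers of $x_1,x_2,y_1,y_2$. So $H'/tH'\to H/tH$ is finite, and hence injective. In other words $H'\cap tH=tH'$, which gives
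\[ H'=H\cap A[t^{\pm1}]. \]

Consequently, for every $(n,\chi)\in\Z\times\widehat F$, the space $\{f\in K[G]_\chi:\nu(f)\geq-n\}t^n$ is spanned by the monomials $t^iX^J$ of degree $(n,\chi)$. Such a degree lies in $\Lambda$ exactly when $k\mid i$. So $R=K[Y,X_1,\dots,X_4]$, with the stated relation.

{\sc Step 3}: the remaining statements. If $f\in K[G]^F$ is nonzero, the expansion of $ft^{-\nu(f)}$ contains a monomial with $i=0$. So $k\Z$ is generated by the values of the invariant Laurent monomials in the $V_i,N_i$. These values are generated by $\nu(V_1^PN_2)$ and $\nu(V_1^m)$, which gives $k$. The presentation of $\Lambda$ follows from $[D]=(k,0)$ and $[S]=(-\sigma,\varepsilon)$. For I--III, the ring $R/X_1R$ is defined by $X_2^PX_3+Y^e=0$ and is a domain. Since $R[1/X_1]=K[Y,X_1^{\pm1},X_2,X_3]$, the ring $R$ is factorial.
\end{proof}

\begin{corollary}\label{red}
Every finite subgroup scheme of $B$ is $B$-conjugate to a group of type I. In particular, an affine $SL(2)$-threefold with reduced generic stabilizer is the categorical quotient of the hypersurface in \ref{cox} by $\Gamma=\Spec K[\Lambda]$.
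\end{corollary}

\begin{proof}
Over $K$, a trigonalizable group scheme is the semidirect product of its unipotent part and a diagonalizable subgroup \cite[IV, \S2, 3.5]{DG70}. A diagonalizable subgroup of $B$ has an invariant complement to the $B$-stable line, so it is $B$-conjugate into $T$. A finite subgroup scheme of $U$ is the kernel of an additive polynomial $\varphi$. The condition in (I) says that $\mu_m$ normalizes it. Finally, a reduced admissible group lies in $B$, and $K[E]=R^\Gamma$.
\end{proof}

\section{The stabilizers which give hypersurfaces}

In this section $\ell>0$. By \ref{frob}, the assumption on $G_1$ below is no restriction.

\begin{theorem}\label{sharp}
For an admissible $F$ with $G_1\not\subset F$, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is $B$-conjugate to a group of type I, II, III or IV;
\item[(b)] for every $h$, the $K$-algebra $\Cox(E_{h,F})$ is generated by five elements;
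\item[(c)] for some $h<1$, it is generated by the equation $Y$ of the boundary and four elements which are homogeneous for the class group and for the left action of $T$.
\end{itemize}
If these conditions fail, then at least six generators are needed for a set of heights dense in $(0,1/5)$.
\end{theorem}

We first set up an obstruction. Let $h<1$, and let $\Delta$ be the $\ell$-primary part of $\widehat F$. The group algebra $K[\Delta]$ is local Artinian. Write $[\chi]\in K[\Delta]$ for the $\Delta$-component of $\chi$. Define ring homomorphisms
\[ R\to K[y_1,y_2]\otimes K[\Delta],\qquad R\to K[x_1,x_2] \]
by sending $s$ of degree $(n,\chi)$ to $(s\bmod(t,x))[\chi]$ and to $s\bmod(t,y)$. Let $C$ and $C^-$ be their images. They are $G$-stable, graded by the degree in $y$ and in $x$, and of dimension $2$ by \ref{rees}.

Let $\n$ be the unique graded maximal ideal of $C$. We call $C$ {\em regular} if $C_\n$ is regular. In that case $C_0=K$, and $C$ is a polynomial ring in two homogeneous variables.

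Say that $f$ {\em begins with} a monomial $w^J$ if $\nu_h(f-w^J)>\nu_h(w^J)$ for all $h$. Each of the following conditions prevents $C$ from being regular, for every $h<1$:
\begin{itemize}
\item[$(*)$] two semi-invariants begin with the same $w_1^j$, $j\geq0$, and their weights differ by a nonzero element of $\Delta$;
\item[$(**)$] $\mu_2\subset F$, all characters of $F$ are trivial on $\mu_2$, and there are semi-invariants beginning with $w_1^2$, $w_1w_2$ and $w_2^2$.
\end{itemize}
Indeed, $(*)$ gives a nonzero homogeneous nilpotent $y_1^j([\chi]-[\chi'])$ in $C$. Condition $(**)$ gives $C_1=0$ and $\dim C_2\geq3$.

\begin{lemma}\label{groups}
Let $F$ be admissible with $G_1\not\subset F$. Then $\widehat F$ is cyclic. After conjugation by $B$, either $F$ is of type I--IV, or $F=BD_Q$ with $\ell$ odd and $Q\geq5$, or $F$ satisfies $(*)$ or $(**)$.
\end{lemma}

\begin{proof}
We have $F=F^\circ F(K)$, and $F$ normalizes $\f=\Lie F\neq\mathfrak{sl}_2$. If $F^\circ$ is central, then $F\subset B$. If $F^\circ$ is diagonalizable and not central, then $F(K)$ permutes its two eigenlines.

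If $F^\circ$ is not diagonalizable, it contains $\alpha_\ell$ \cite[IV, \S3, 3.7]{DG70}. So $\f$ contains a nilpotent matrix $\eta\neq0$. The stabilizer of $K\eta$ is a Borel subgroup $B'$. Taking brackets with $\eta$ shows that $\f=K\eta$ or $\f=\Lie B'$. In the first case $F\subset B'$. The same holds in the second case if $\ell\neq2$, since then $[\f,\f]=K\eta$. This leaves three cases.

{\sc Case 1}: $F$ lies in a Borel subgroup. Then $\widehat F$ is cyclic. By \ref{red} we may assume $F\subset B^-$. Then $F(K)\subset T$, so $F\cap U^-=\{c^P=0\}$ for some $P\geq1$. A diagonalizable complement $M\cong\mu_m$ acts on $w$ with weight $-1$, and on some $u=v+zw$ with weight $1$. So $u_1^P$ and $w_1^P$ are semi-invariants of $F$, of weights $P$ and $-P$.

If $z=0$ or $m\mid2P$, then $v_1^P$ is semi-invariant too. So $c^P=0$ on $F$, and comparison of orders shows that $F$ is of type II (or I, if $P=1$). Otherwise $M(K)\subset T$ has three eigenlines and is central. Then $2P\bmod m$ is a nonzero element of $\Delta$, and $(*)$ holds for $z^{-P}u_1^P$ and $w_1^P$.

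{\sc Case 2}: $F^\circ$ is diagonalizable and not central, and some $s\in F(K)$ exchanges its eigenlines. These differ from the line of $v$, which $F(K)$ preserves. An element of $F(K)$ preserving both is therefore central, and $F(K)=\langle s\rangle$.

For odd $\ell$, conjugate by $B$ so that $s\in T$ and the eigenvectors of $F^\circ$ are $v\pm w$. Then $F=BD_Q$ with $Q\geq3$, and $\widehat F=\Z/4$.

For $\ell=2$, conjugate so that the eigenvectors are $w$ and $w+v$. They are exchanged by $s$. Here $F^\circ\cong\mu_{2n}$ with $n\geq2$ a power of $2$, and $\widehat F=\Z/2$. The function
\[ (w_1w_2)^{n/2}+\bigl((w_1+v_1)(w_2+v_2)\bigr)^{n/2}=(1+v_1v_2)^{n/2} \]
is a semi-invariant of nontrivial weight. Together with the constant $1$, it gives $(*)$.

{\sc Case 3}: $\ell=2$, $\f=\Lie B'$ and $F\not\subset B'$. We may assume that $B'$ is $B$ or $B^-$. Accordingly put $(u,u')=(v,w)$ or $(w,v)$, and write matrices in this basis. Since $F$ normalizes $\f$, we have $c^2=0$ on $F$, while $c\neq0$ on $F$. Let $F_0=F\cap\mathcal N$ be the kernel of the character $a^2$.

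Suppose a character is nontrivial on $\mu_2$. The kernel of its differential is then an $F$-stable non-central restricted line in $\f$. As $(\eta+z\cdot1)^2=z^2\cdot1$, this line is $K\eta$, contradicting $F\not\subset B'$. Since $\mathcal N/\mu_2$ is unipotent, all characters are trivial on $F_0$. So $\widehat F$ is generated by $a^2$; let $m$ be its order. The $u_i^2$ are semi-invariant, and $F$ acts on $\theta=u_1u_2$ by $\theta\mapsto a^2\theta+ac$.

Assume first that $c=0$ on $F_0$. Then $F$ acts on $\langle1,\theta\rangle$ through $\mu_m$, so some $\theta+\lambda$ is semi-invariant. This means $ac=\lambda(a^2+1)$ on $F$. Hence $\lambda\neq0$ and $m=2$. We obtain $(*)$ if $B'=B$, and $(**)$ if $B'=B^-$.

Assume now that $c\neq0$ on $F_0$. The kernel of $(b^2,ac):\mathcal N\to\G_a\times\alpha_2$ is $B'\cap G_1=F\cap G_1$, and the preimage of $0\times\alpha_2$ is $G_1$. So $F_0$ is the preimage of the graph of a nonzero homomorphism $\gamma:\ker\psi\to\alpha_2$, where $\psi$ is a monic additive polynomial. Represent $\gamma$ by a polynomial of degree less than $\deg\psi$. It is additive, and $\psi\mid\gamma^2$. Both degrees are powers of $2$, so $\psi=\varphi^2$ and $\gamma=\varphi/\lambda$ with $\varphi$ monic. Thus $F_0$ has the equations in (III).

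Conjugation by an element of $F$ with $a^2=z$ multiplies the two coordinates of $\G_a\times\alpha_2$ by $z^2$ and $z^{-1}$. Invariance of the graph gives $m\mid2j+1$ whenever $\varphi_j\neq0$. So $m$ is odd, and $F_0$ has a cyclic complement in $F(K)$.

If $B'=B$, conjugation by $U$ preserves $F_0$ and moves this complement into $T$. We get type III. If $B'=B^-$, then $F(K)\subset T$, so $\varphi(z)=z^P$ and $F(K)=\mu_m$. By (\ref{two}) with $v$ and $w$ exchanged, the function
\[ w_1w_2+\lambda^{-1}(v_1v_2)^{2P} \]
is $F_0$-invariant. It is semi-invariant for $\mu_m$ because $m\mid2P+1$. So $(**)$ holds.
\end{proof}

\begin{lemma}\label{dih}
Let $\ell$ be odd and $F=BD_Q$ with $Q\geq5$. If $C$ is regular, then $C=K[y_1,y_2]$ and $h\geq1-4/Q$.
\end{lemma}

\begin{proof}
Here $\Delta=0$. The semi-invariants $w_iw_j-v_iv_j$ show that $\dim C_2=3$. If $C$ is regular, then $C_1\neq0$, and so $C=K[y_1,y_2]$ by $G$-stability.

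Choose an $M_Q$-invariant $f$ such that $ft^q\in R$ maps to $y_1$. Then $f-w_1$ is a combination of monomials of bidegrees $(i,j)\neq(0,1)$ with $j\leq1+hi$. Thus $f=w_1+\sum_{n\geq0}f_n$, where $f_n$ collects the monomials with $i-j=n$. Suppose $h<1-4/Q$. Then the monomials of $f_3$ have $i\leq4/(1-h)<Q$.

Invariance of $f$ means that $f(av+bw,bv+aw)\equiv f(v,w)\bmod b^Q$, where $a=\sqrt{1+b^2}$. Substitute $(zv,z^{-1}w,z^2b)$ for $(v,w,b)$, and compare the coefficients of $z^3$:
\[ f_3(v+bw,w)+bv_1+\tfrac12b^2w_1\equiv f_3(v,w)\mod b^Q. \]
Both sides have degree less than $Q$ in $b$, so they are equal. Hence $2w_1f_3+v_1^2$ is invariant under the right action of $U^-$, and it lies in $K[w_1,w_2]$. It has right $T$-weight $2$, so it is zero. This is absurd, since $v_1$ does not vanish on $\{w_1=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \ref{cox}, (a) implies (b) and (c). Assume that (a) fails, and normalize $F$ as in \ref{groups}.

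Suppose that (c) holds. Since $C$ and $C^-$ have dimension $2$, two of the four generators have positive $\Z$-degree and two have negative $\Z$-degree. Their images generate $C$ and $C^-$ respectively, so both are polynomial rings. Hence $F=BD_Q$ with $Q\geq5$. By \ref{dih}, the positive generators have left $T$-weights $\pm1$.

Let $n$ be the least positive degree occurring in $C^-$. The $G$-module $C^-_n$ contains $x_1^n$ and $x_2^n$. So $C^-=K[x_1^n,x_2^n]$, and the negative generators have weights $\pm n$. As $v_1^Q$ is semi-invariant, $n$ divides $Q$.

Setting $t=1$, we find that $K[G/M_Q]$ is generated by functions of weights $\pm1,\pm n$. But $G/M_Q\cong G/\mu_Q$ has a point fixed by $\mu_Q\subset T$. The chart $U^-\times U\times T/\mu_Q$ shows that the cotangent weights there are $-2,2,0$. So $2$ is congruent to $\pm1$ or $\pm n$ modulo $Q$. This is impossible, since $Q\geq5$ is odd and $n\mid Q$. Thus (c) fails.

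We now choose heights at which (b) fails. Let $f_0$ be a nonzero form in $v_2,w_2$ which is a semi-invariant whose weight $\chi$ generates $\widehat F$. Any left $B$-eigenvector in $K[G]_\chi$ will do. Then $\nu_h(f_0)=pi-qj$, with $i,j$ independent of $h$. Put $n=|F|$ and $n'=n|F(K)|$. The invariants $v_2^n$ and $\prod_{\gamma\in F(K)}(\gamma w_2)^n$ have values $np$ and $-n'q$. So for
\[ h=\frac{j+n'r'}{i+nr},\qquad r,r'\in\Z_{>0}, \]
some semi-invariant of weight $\chi$ has value $0$, and $\Lambda=k\Z\times\widehat F$. Keep those of these heights which satisfy $h<1/5$ and $q-p>n$. They are dense in $(0,1/5)$, since the last condition excludes only finitely many.

For such an $h$, the ring $C$ is not regular, by \ref{groups} and \ref{dih}. Consider the maximal ideal $\m=R\cap(t,x,y)H$. The $\Z$-graded space $\m/(\m^2+YR)$ maps onto $\n/\n^2$, which lies in nonnegative degrees and has dimension at least $3$. It also maps onto the cotangent space of $C^-$ at the origin, which lies in negative degrees and has dimension at least $2$.

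It remains to see that $Y\notin\m^2$. All $\Z$-degrees in $R$ are divisible by $k$. So the map $R\to H/(x,y)=K[t]/(t^{q-p})$ sends $\m^2$ into $(t^{2k})$. Now $k$ is a ramification index in $K(G)/K(E)$, so $k\leq n<q-p$, and $t^k\notin(t^{2k})$. Therefore $\dim\m/\m^2\geq6$.
\end{proof}

\begin{remark}
Simple counterexamples are $F=M_\ell$ for odd $\ell$, and for $\ell=2$ a conjugate of $\mu_4$ not contained in $B$. They satisfy $(*)$. For groups outside the list, we do not determine the individual heights at which five generators of some other shape suffice. We also make no claim about these groups at $h=1$.
\end{remark}

\section{$SL(2)$-equivariant flips and flops}

Let $E=E_{h,F}$ with $h<1$, and put
\[ E^-=\Proj\bigoplus_{n\geq0}R_{n[D]},\qquad E^+=\Proj\bigoplus_{n\geq0}R_{-n[D]}. \]
These are the GIT-quotients of $\Spec R$ by $\Gamma$ for the characters $\pm[D]$.

\begin{theorem}\label{flip}
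For every admissible $F$, the varieties $E^\pm$ are $\Q$-factorial. The morphisms $E^\pm\to E$ are isomorphisms outside $O$, and each contracts one rational curve. If $F$ is of type I--IV, then
\[ K_E=-(1+e)[D]+2(P-1)[S]\sim_\Q\kappa D,\qquad \kappa=-(1+e)-\frac{2(P-1)\sigma}{k}. \]
For types I and III, and so for all reduced stabilizers, $E^-\dashrightarrow E^+$ is a flip.
\end{theorem}

\begin{proof}
By normality and \ref{class}, $E\setminus O$ is smooth. So $D$ is Cartier there, and both morphisms are isomorphisms over it. By (\ref{fin}), $E^-$ and $E^+$ are finite images of $\Proj H_{\geq0}$ and $\Proj H_{\leq0}$. The fibres of the latter over the fixed point are $\{x=0,\ y\neq0\}/\G_m$ and $\{y=0,\ x\neq0\}/\G_m$. Both are supported on a $\P^1$. Thus the morphisms are small, and $\mp D$ is $\Q$-Cartier and relatively ample on $E^\pm$. Since $[D]$ spans $\Cl(E)\otimes\Q$, both varieties are $\Q$-factorial.

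Over $E\setminus O$, the scheme $\Spec R$ is a $\Gamma$-torsor, and the complement of this torsor has codimension $2$. The relative dualizing sheaf of a torsor under a diagonalizable group is trivial as a graded module. Hence $\omega_R\cong R(K_E)$. By adjunction and \ref{cox}, $K_E$ is the degree $e[D]$ of the equation minus the sum of the degrees of the generators. This is the stated formula. For types I and III we have $\sigma>0$, so $\kappa<0$.
\end{proof}

\begin{remark}
For type II one can have $\kappa=0$. Take $h=1/P$ and $m=P-1$. Then $k=P(P-1)$ and $e=1$. The Cox ring is a polynomial ring graded by $\Z$ with degrees $(1,1,-1,-1)$, and we obtain the Atiyah flop.
\end{remark}

\begin{proposition}
For types I and III, the threefold $E$ is Cohen--Macaulay. For type II with $m=1$ and $h<1-2/P$, it is not.
\end{proposition}

\begin{proof}
We must decide whether $H^2_O(K[E])$ vanishes. Let $J_+$ and $J_-$ be generated by the three variables of positive and the two variables of negative $\Z$-degree. As $R$ has depth $4$, the Mayer--Vietoris sequence identifies $H^2_O(K[E])$ with the part of $\Lambda$-degree $0$ in $H^2_{J_-}(R)\oplus H^2_{J_+}(R)$.

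The first summand is a quotient of $H^2_{J_-}(K[Y,X])$, so it lies in positive $\Z$-degrees. The second is the kernel of the equation acting as $\mathcal M(-e[D])\to\mathcal M$, where $\mathcal M=H^3_{J_+}(K[Y,X])$ lies in negative $\Z$-degrees. Hence $H^2_O(K[E])\cong\mathcal M_{-e[D]}$.

For types I and III, all $\Z$-degrees of $\mathcal M$ are at most $-k+2P\tau<-ek$, so this space vanishes. In the stated case of type II, it contains $Y^{-i}X_1^{-1}X_2^{-1}$ with $i=(P(q-p)-2q)/k>0$.
\end{proof}

\end{document}
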